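\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}
\def\C{{\mathbb C}}\def\A{{\mathbb A}}\def\WW{{\mathbb W}}
\def\cL{{\mathcal L}}\def\cB{{\mathcal B}}\def\cC{{\mathcal C}}
\def\GL{{\mathrm{GL}}}\def\PGL{{\mathrm{PGL}}}\def\Ad{{\mathrm{Ad}}}
\def\diag{\operatorname{diag}}\def\Re{\operatorname{Re}}
\def\bsl{\backslash}\def\d{{\rm d}}\def\ii{{\mathsf i}}

\title[Non-vanishing $L$-values on $\PGL_n$]{A short proof of the non-vanishing of $L$-values of Hecke-Maass newforms on $\PGL_n$ of large levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We observe that a compactly supported Whittaker-Poincar\'e series on $\PGL_n$ of large level restricts to a Poincar\'e series on $\GL_{n-1}$. This gives short proofs of Tsuzuki's exact first moment formula and of his theorem on the simultaneous non-vanishing of standard $L$-values at $n-1$ points. No double coset decomposition and no orbital integral is needed.
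\end{abstract}
\maketitle

\section{Introduction}
Fix an integer $n\geq 3$ and write $\A$ for the adeles of $\Q$. For a prime $p$ and an integer $N\geq1$, let $K_1(N\Z_p)$ be the group of matrices in $\GL_n(\Z_p)$ whose last row is congruent to $(0,\dots,0,1)$ modulo $N\Z_p$. The set of primes dividing $N$ is written $S(N)$. All $L$-functions include their gamma factors. Our aim is a short proof of the following theorem of Tsuzuki \cite[Theorem 1.1]{Ts}.

\begin{thm}\label{T1}
Let $\nu\in\C^{n-1}$ satisfy $|\Re\nu_j|<\frac12$ for all $j$, and let $M>1$ be an integer. For each $p\in S(M)$, let $\tau_p$ be an irreducible supercuspidal representation of $\GL_n(\Q_p)$ with trivial central character and conductor $M\Z_p$. Let $S_0$ be a finite set of primes disjoint from $S(M)$. Then for every sufficiently large prime $N$ there is an irreducible cuspidal automorphic representation $\pi\cong\otimes_v\pi_v$ of $\GL_n(\A)$, with trivial central character, such that
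\begin{itemize}
\item[(i)] $\pi_\infty$ is ${\rm O}_n(\R)$-spherical;
\item[(ii)] $\pi$ has conductor $MN$, and $\pi_p\cong\tau_p$ for $p\in S(M)$;
\item[(iii)] none of the $\pi_v$ with $v\in S_0\cup\{\infty\}$ is self-dual;
\item[(iv)] $L(\frac12+\nu_j,\pi)\neq0$ for $1\leq j\leq n-1$.
\end{itemize}
\end{thm}

\subsection{Exact formula}\label{notation}
In \cite{Ts}, this is deduced from an exact formula for a weighted sum of $L$-values. We prove that formula as well. Its statement requires some notation.

Put $G=\GL_n$, with center $Z$ and upper triangular unipotent subgroup $U$. Embed $H=\GL_{n-1}$ in $G$ by $h\mapsto\diag(h,1)$, and put $U_H=U\cap H$. A subscript $v$ on a group indicates its $\Q_v$-points, and $R$ denotes right translation. Let $K_p=G(\Z_p)$ and $K_\infty={\rm O}_n(\R)$. Let $\zeta_v$ be the local factors of the completed Riemann zeta function $\zeta_\Q$, and put $\Delta_v=\prod_{j=1}^n\zeta_v(j)$. Unipotent groups carry the product of the usual measures on $\Q_v$, and $\GL_m(\Q_v)$ carries $\prod_{j=1}^m\zeta_v(j)\cdot|\det g|_v^{-m}\prod\d g_{ij}$. Adelic groups carry the product of the local measures. Let $\psi$ be the character of $\Q\bsl\A$ with $\psi_\infty(x)=e^{-2\pi\ii x}$, and put $\psi(u)=\psi(\sum_ju_{j,j+1})$ for $u\in U(\A)$.

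For $s\in\C^n$, let $I_v(s)$ be the unramified principal series of $G_v$, with spherical vector ${\mathsf f}_s$ normalized by ${\mathsf f}_s(1)=1$. With $w_\ell$ the longest Weyl element, define by analytic continuation
$$
J_v(s;g)=\int_{U_v}{\mathsf f}_s(w_\ell ug)\psi(u)^{-1}\d u,\qquad
W_v(s;g)=\prod_{i<j}\zeta_v(1+s_i-s_j)\,J_v(s;g).
$$
For $\nu\in\C^{n-1}$, let $W'_v(\nu;h)$ be the analogue of $W_v(s;g)$ for $H$ and $\psi^{-1}$. For a generic irreducible unitary representation $\pi_v$ of $G_v$, the $\psi$-Whittaker model $\WW(\pi_v)$ has the $G_v$-invariant inner product (\cite{Be}, \cite{Ba})
$$\langle W_1,W_2\rangle=\zeta_v(n)\int_{U_{H,v}\bsl H_v}W_1(h)\overline{W_2(h)}\,\d h.$$
Both locally and globally we abbreviate $\cL(\nu,\pi)=\prod_{j=1}^{n-1}L(\frac12+\nu_j,\pi)$. We set
\begin{equation}\label{zeta}
\Psi_\nu(W)=\int_{U_{H,v}\bsl H_v}W(h)W'_v(\nu;h)\,\d h,\qquad
\Psi^0_\nu(W)=\frac{\Psi_\nu(W)}{\cL(\nu,\pi_v)},
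\end{equation}
the quotient being continued analytically from $\Re\nu_j\gg0$ (see \S\ref{RS}).

Let $M$, $\tau_p$ and $S_0$ be as in Theorem~\ref{T1}. Put $S_1=S_0\cup\{\infty\}$ and $S=S_1\cup S(M)$. From now on $N$ is a positive integer with no prime factor in $S$. Put $K(MN)=K_\infty\prod_pK_1(MN\Z_p)$. Let $\Pi(MN)$ be the set of irreducible cuspidal representations $\pi$ of $Z(\A)\bsl G(\A)$ with a non-zero $K(MN)$-fixed vector. Let $\cB(\pi_v)$ be an orthonormal basis of the $K(MN)_v$-fixed part of $\WW(\pi_v)$. Take bi-$K(MN)_v$-invariant functions $f_v\in C_{\rm c}^\infty(G_v)$ as follows, where $\tilde f_v(g)=\int_{Z_v}f_v(zg)\,\d z$.
\begin{itemize}
\item[(a)] For $p\in S(M)$, we require $\tilde f_p(g)=\Delta_p^{-1}\langle W_{\tau_p},R(g)W_{\tau_p}\rangle$, where $W_{\tau_p}\in\WW(\tau_p)$ is the essential vector.
\item[(b)] For $v\in S_1$, the function $f_v$ is arbitrary. Its eigenvalue on ${\mathsf f}_s$ is written $\widehat{f_v}(s)$.
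\item[(c)] For $p\notin S$, $f_p$ is the characteristic function of $K_1(N\Z_p)$.
\end{itemize}
The sum in question is
$$
{\bf I}(\nu;f)=\sum_{\pi\in\Pi(MN)}\frac{\cL(\nu,\pi)}{L(1,\pi;\Ad)}\prod_v\Bigl\{L(1,\pi_v\times\bar\pi_v)\sum_{W\in\cB(\pi_v)}\Psi_\nu^0(R(f_v)W)\,\overline{W(1)}\Bigr\}.
$$
Let $\d\mu_v^{\rm Pl}(s)$ be the spherical Plancherel measure of $Z_v\bsl G_v$, viewed as a symmetric measure on the parameters $s$ of the tempered representations $I_v(\ii s)$ with trivial central character.

\begin{thm}\label{T2}
There is a constant $N_0$, depending only on the supports of the $f_v$ $(v\in S)$, such that for all $N>N_0$ and all $\nu$ with $\Re\nu_j>-\frac12$ the sum ${\bf I}(\nu;f)$ converges absolutely and
$$
{\bf I}(\nu;f)=\frac{n}{\varphi(N)}\prod_{v\in S_1}\Delta_v\int\widehat{f_v}(\ii s)\,\overline{W_v(\ii s;1)}\,\frac{\cL(\nu,I_v(\ii s))}{\zeta_v(1)L(1,I_v(\ii s);\Ad)}\,\d\mu_v^{\rm Pl}(s).
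$$
Here $\varphi$ is Euler's function.
\end{thm}

\noindent{\bf Remark}: Our $\psi,\pi,\tau_p$ are the complex conjugates of those in \cite{Ts}, and our $s$ is $-s$ there. After this relabeling, Theorem~\ref{T2} is \cite[Theorem 1.2]{Ts}, except that our right-hand side has the extra factor $n\Delta_\infty$. This constant appears to have been dropped in \cite{Ts}: the $n$ comes from the norm formula \eqref{norm}, and $\Delta_\infty$ from the inversion formula \eqref{WP}. It has no effect on Theorem~\ref{T1}.

\smallskip
The proof in \cite{Ts} computes the Whittaker coefficient of a smoothed Poincar\'e series induced from the Borel subgroup of $H$. This requires gauge estimates, a classification of double cosets, and convergence and support theorems for the resulting orbital integrals. We take the two periods in the opposite order. We start from the classical Poincar\'e series of a compactly supported Whittaker function, and integrate it over $H$ against an Eisenstein series. The series is then locally finite, and its unwanted terms vanish pointwise on $H(\A)$ (Lemma~\ref{key}). They vanish for the reason found by Tsuzuki: a bounded non-zero rational number with bounded denominator cannot be divisible by a large $N$. The new point is that such a number can be read off directly from the matrix entries.

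Two further steps become shorter. Self-dual components are excluded by an odd test function, so Theorem~\ref{T1} needs no Plancherel formula. Old forms are treated with Reeder's basis \cite{Re} and the Luo-Rudnick-Sarnak bound \cite{LRS}, as in \cite{Ts}, but a degree count replaces the inversion of the Gram matrix. The resulting bound holds for $\Re\nu_j\geq-\frac12$, whereas \cite[Proposition 9.1]{Ts} is stated for $\Re\nu_j\geq0$.

Globalizing supercuspidal representations by Poincar\'e series is a well-known method; see \cite{Sh}, and \cite{PS} for a version with periods. Exact formulas at large level were observed for $\GL_2$ by Michel and Ramakrishnan \cite{MR}. Since \cite{Ts}, Jana and Nunes \cite{JN1}, \cite{JN2} and Yang \cite{Ya} have proved non-vanishing results for $L$-functions of higher degree. These concern twists by cuspidal representations and do not contain Theorem~\ref{T1}.

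\subsection{Structure of paper}
In \S2 we recall the standard results that we use. The Poincar\'e series is defined in \S3, and its period is computed spectrally in \S4 and geometrically in \S5. Local test functions are studied in \S6 and old forms in \S7. The theorems are proved in \S8. A reader interested only in Theorem~\ref{T1} may skip \S\ref{evaluation}.

\section{Preliminaries}
\subsection{Spherical Whittaker functions}\label{sph}
For $y\in(\Q_v^\times)^{n-1}$ put
$$a(y)=\diag(y_1\cdots y_{n-1},\,y_2\cdots y_{n-1},\dots,y_{n-1},1)\in H_v,\qquad y^*=(y_{n-1},\dots,y_1).$$
The modulus characters of the Borel subgroups of $G$ and $H$ satisfy
\begin{equation}\label{delta}
\delta_G(a(y))=\prod_j|y_j|_v^{j(n-j)}=\delta_H(a(y))\,|\det a(y)|_v.
\end{equation}
The functions $W_v(s)$ and $W_v'(\nu)$ are entire and symmetric in their parameters, and for no parameter do they vanish identically. They have moderate growth, and $W'_\infty(\nu;a(y))$ decays rapidly when one of $y_1,\dots,y_{n-2}$ tends to infinity (\cite{Ja}, \cite{Co}). Let $w$ be antidiagonal with alternating entries $\pm1$. The automorphism $g\mapsto w\,{}^tg^{-1}w^{-1}$ preserves $U_v$, $\psi$ and $K_v$. Applying it to the Jacquet integral gives
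\begin{equation}\label{dual}
W_v(s;a(y^*))=W_v(-s;a(y))
\end{equation}
whenever $I_v(s)$ has trivial central character.

For $\lambda\in\Z^{n-1}$ with $\lambda_1\geq\dots\geq\lambda_{n-1}$, put $p^\lambda=\diag(p^{\lambda_j})\in H_p$ and let $\chi_\lambda$ be the Schur polynomial. Shintani's formula \cite{Shi} reads
\begin{equation}\label{shintani}
W'_p(\nu;p^\lambda)=\delta_H(p^\lambda)^{1/2}\chi_\lambda(X),\qquad X=(p^{-\nu_1},\dots,p^{-\nu_{n-1}}),
\end{equation}
and similarly for $W_p(s)$. A spherical local component $\pi_v$ of a unitary cuspidal representation is isomorphic to some $I_v(s)$, and we put $W_{\pi_v}=W_v(s)$. By \cite{LRS},
\begin{equation}\label{LRS}
|\Re s_j|\leq\tfrac12-\tfrac1{n^2+1}.
\end{equation}

\subsection{Rankin-Selberg integrals}\label{RS}
For $W\in\WW(\pi_p)$, the quotient $\Psi^0_\nu(W)$ is a Laurent polynomial in $X$ \cite[\S4]{JPSS}. If $\pi_v$ is spherical, then
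\begin{equation}\label{unram}
\Psi_\nu^0(W_{\pi_v})=1,\qquad\langle W_{\pi_v},W_{\pi_v}\rangle=L(1,\pi_v\times\bar\pi_v);
\end{equation}
see \cite{JS}, \cite{Co} for $v<\infty$ and \cite{St}, \cite{IS} for $v=\infty$. The functions in $\WW(\tau_p)$ are compactly supported modulo $Z_pU_p$. The essential vector $W_{\tau_p}$ is fixed by $K_1(M\Z_p)$ and satisfies $W_{\tau_p}(1)=\Psi_\nu(W_{\tau_p})=1$ (\cite{JPSS}, \cite{Ma}).

If a cusp form $\xi\in\pi$ has Whittaker function $\prod_vW_v$, then
\begin{equation}\label{norm}
\int_{Z(\A)G(\Q)\bsl G(\A)}|\xi(g)|^2\d g=n\,L(1,\pi;\Ad)\prod_v\frac{\langle W_v,W_v\rangle}{L(1,\pi_v\times\bar\pi_v)}.
\end{equation}
This is the residue at $1$ of the $\GL_n\times\GL_n$ integral \cite[\S4]{JS}. The factor $n$ arises because the Eisenstein series attached to a Schwartz function on $\A^n$ of integral $1$ has residue $1/n$; compare \cite[\S18]{SV}.

\subsection{The period against an Eisenstein series}
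Let $E(\nu;h)$ be the spherical Borel Eisenstein series on $H$, multiplied by $\prod_{i<j}\zeta_\Q(1+\nu_i-\nu_j)$. It is meromorphic in $\nu$, and of moderate growth locally uniformly away from its poles (\cite[Appendix I]{La}, \cite[IV.1]{MW}). For any $\nu\in\C^{n-1}$, let $E_\nu$ be the mean of $E(\nu+z\cdot(n-1,\dots,2,1))$ over a small circle $|z|=\epsilon$ that avoids the poles. Then $E_\nu$ has moderate growth, and
\begin{equation}\label{Ewhit}
\int_{U_H(\Q)\bsl U_H(\A)}E_\nu(uh)\psi(u)\,\d u=\prod_vW'_v(\nu;h_v).
\end{equation}
Indeed, this is the usual formula for $E(\nu)$, and it survives the averaging because its right-hand side is entire. For a function $F$ on $G(\Q)\bsl G(\A)$ put
$$\ell_\nu(F)=\int_{H(\Q)\bsl H(\A)}F(h)E_\nu(h)\,\d h.$$
For a $K(MN)$-fixed cusp form $\xi\in\pi$ with Whittaker function $\prod_vW_v$, we have
\begin{equation}\label{hecke}
\ell_\nu(\xi)=\cL(\nu,\pi)\prod_v\Psi_\nu^0(W_v).
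\end{equation}
This is the usual $\GL_n\times\GL_{n-1}$ integral \cite{Co}. Namely, insert $|\det h|^z$ on the left and replace $\nu$ by $\nu+z=(\nu_j+z)_j$ on the right. Both sides are then entire in $z$. They agree for $\Re z\gg0$ by the Fourier expansion of $\xi$ and \eqref{Ewhit}.

\begin{lem}\label{conv}
Let $F$ be a smooth, cuspidal, compactly supported function on $Z(\A)G(\Q)\bsl G(\A)/K(MN)$, and let $F_\pi$ be its orthogonal projection to $\pi$. Then $\ell_\nu(F)=\sum_{\pi\in\Pi(MN)}\ell_\nu(F_\pi)$, and the sum converges absolutely.
\end{lem}
\begin{proof}
Let $D$ be $1$ plus the non-negative Laplacian, and let $q(\pi)$ be its eigenvalue on $\pi^{K(MN)}$. Then $\|F_\pi\|_2\leq q(\pi)^{-m}\|D^mF\|_2$ for every $m$, while $\sum_\pi q(\pi)^{-d}<\infty$ for some $d$ \cite{Do}. Let $C\subset G(\A)$ be compact and $B>0$. Sobolev's inequality and the rapid decay of cusp forms \cite[I.2.10--12]{MW} give an $r$ such that
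$$|F_\pi(tk)|\ll q(\pi)^r\,\|F_\pi\|_2\,\bigl(\max_{i,j}t_i/t_j\bigr)^{-B}$$
uniformly in $\pi$, in $k\in C$, and in real diagonal $t$ with $t_1\geq\dots\geq t_n>0$. The ordering of the $t_i$ may be dropped, since permutation matrices lie in $G(\Q)$. Hence $\sum F_\pi$ converges to $F$ locally uniformly, and $\sum|F_\pi(tk)|\ll(\max t_i/t_j)^{-B}$.

A Siegel set of $H(\A)$ consists of such elements $tk$ with $t_n=1$. On it, $E_\nu$ and the density of the Haar measure are bounded by a fixed power of $\max t_i/t_j$. For large $B$, dominated convergence applies.
\end{proof}

\section{Poincar\'e series}\label{poincare}
Let $\cC_v$ be the space of smooth functions $\Phi_v$ on $G_v$ that are compactly supported modulo $Z_vU_v$ and satisfy $\Phi_v(zug)=\psi(u)\Phi_v(g)$ for $z\in Z_v$ and $u\in U_v$. By the Iwasawa decomposition, $\Phi_v|_{H_v}$ is compactly supported modulo $U_{H,v}$. So the integral $\Psi_\nu(\Phi_v)$ of \eqref{zeta} is entire in $\nu$. We take $\Phi=\prod_v\Phi_v$ as follows.
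\begin{itemize}
\item For $p\in S(M)$, $\Phi_p=W_{\tau_p}$.
\item For $v\in S_1$, $\Phi_v\in\cC_v$ is right $K_v$-invariant and independent of $N$.
\item For $p\notin S$, $\Phi_p$ is the function $\Phi_{p,N}\in\cC_p$ that is supported on $Z_pU_pK_1(N\Z_p)$ and equals $1$ on $K_1(N\Z_p)$.
\end{itemize}
Define
$$P_N(g)=\sum_{\gamma\in Z(\Q)U(\Q)\bsl G(\Q)}\Phi(\gamma g),\qquad g\in G(\A).$$

\begin{lem}\label{cusp}
$P_N$ satisfies the hypotheses of Lemma~\ref{conv}.
\end{lem}
\begin{proof}
Since $U(\Q)\bsl U(\A)$ is compact, $\Phi$ is compactly supported modulo $Z(\A)U(\Q)$. So the sum is locally finite, and $P_N$ is smooth and compactly supported modulo $Z(\A)G(\Q)$. It is right $K(MN)$-invariant because $\Phi$ is.

Fix $p\in S(M)$ and the unipotent radical $V$ of a proper parabolic subgroup, and let $\Phi_p$ vary in $\WW(\tau_p)$. If $g_p=1$, then $\Phi_p\mapsto\int_{V(\Q)\bsl V(\A)}P_N(xg)\,\d x$ is a $V_p$-invariant linear form on $\tau_p$. It vanishes because $\tau_p$ is supercuspidal. Translating $\Phi_p$ removes the condition $g_p=1$.
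\end{proof}

\section{The period of $P_N$: the spectral side}
For $\pi\in\Pi(MN)$ put
$$
(\Phi_v,W)=\int_{Z_vU_v\bsl G_v}\Phi_v(g)\overline{W(g)}\,\d g,\qquad
\Phi_v^\pi=L(1,\pi_v\times\bar\pi_v)\sum_{W\in\cB(\pi_v)}(\Phi_v,W)\,W.
$$
If $v\nmid MN$, then $\Phi_v^\pi=(\Phi_v,W_{\pi_v})W_{\pi_v}$ by \eqref{unram}. This equals $W_{\pi_v}$ if moreover $v\notin S$.

\begin{prop}\label{spec}
For all $N$ and $\nu$ we have the absolutely convergent expansion
$$n\,\ell_\nu(P_N)=\sum_{\pi\in\Pi(MN)}A_N(\pi),\qquad A_N(\pi):=\frac{\cL(\nu,\pi)}{L(1,\pi;\Ad)}\prod_v\Psi^0_\nu(\Phi^\pi_v).$$
\end{prop}
\begin{proof}
If $\xi\in\pi$ has Whittaker function $\prod_vW_v$, unfolding shows that the $L^2$-inner product of $P_N$ with $\xi$ is $\prod_v(\Phi_v,W_v)$. By \eqref{norm}, the projection of $P_N$ to $\pi$ therefore has Whittaker function $(nL(1,\pi;\Ad))^{-1}\prod_v\Phi_v^\pi$. Now apply \eqref{hecke} and Lemmas~\ref{conv} and \ref{cusp}.
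\end{proof}

\section{The period of $P_N$: the geometric side}
For $g\in G$ consider the row vector
$$r(g)=g_{nn}\cdot(\text{last row of }g^{-1}).$$
For $z\in Z$, $u\in U$ and $h\in H$, we have
\begin{equation}\label{inv}
r(zugh)=r(g)\,u^{-1}.
\end{equation}
Right multiplication by $u^{-1}$ changes neither the position nor the value of the first non-zero entry of a row vector. So both depend only on $ZUgH$.

For $v\in S$, choose a compact set $\Omega_v\subset G_v$ such that $\Phi_v$ is supported on $Z_vU_v\Omega_v$. Let $C_v\geq1$ bound the absolute values of the entries of $r$ on $\Omega_v$. Put $N_0=\prod_{v\in S}C_v$.

\begin{lem}\label{key}
If $N>N_0$, then
$$P_N(h)=\sum_{\gamma\in U_H(\Q)\bsl H(\Q)}\Phi(\gamma h),\qquad h\in H(\A).$$
\end{lem}
\begin{proof}
Let $\gamma\in G(\Q)$ satisfy $\Phi(\gamma h)\neq0$. Then $\gamma h_v\in Z_vU_v\omega_v$ for every $v$, where $\omega_v\in\Omega_v$ for $v\in S$ and $\omega_p\in K_1(N\Z_p)$ for $p\notin S$. In the latter case
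$$r(\omega_p)\equiv(0,\dots,0,1)\pmod{N\Z_p}.$$
Taking $p\mid N$, we see from \eqref{inv} that $r(\gamma)\neq0$. Let $c\in\Q^\times$ be its first non-zero entry, in position $j$. By \eqref{inv}, $c$ is also the $j$-th entry of $r(\omega_v)$ for every $v$. If $j<n$, then $|c|_v\leq C_v$ for $v\in S$ and $|c|_p\leq|N|_p$ for $p\notin S$. This gives
$$1=\prod_v|c|_v\leq N_0/N<1,$$
which is absurd. So $j=n$, and the last row of $\gamma^{-1}$ is $(0,\dots,0,*)$. This means that $\gamma\in Z(\Q)U(\Q)H(\Q)$. Since $ZU\cap H=U_H$, the lemma follows.
\end{proof}

\begin{prop}\label{geom}
If $N>N_0$, then for every $\nu\in\C^{n-1}$,
$$\sum_{\pi\in\Pi(MN)}A_N(\pi)=n\prod_{v\in S_1}\Psi_\nu(\Phi_v).$$
\end{prop}
\begin{proof}
The restriction of $\Phi$ to $H(\A)$ is compactly supported modulo $U_H(\Q)$. So Lemma~\ref{key} and \eqref{Ewhit} give
$$\ell_\nu(P_N)=\int_{U_H(\Q)\bsl H(\A)}\Phi(h)E_\nu(h)\,\d h=\prod_v\Psi_\nu(\Phi_v).$$
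The factors at $p\in S(M)$ are $1$ by \S\ref{RS}. For $p\notin S$, the function $\Phi_{p,N}|_{H_p}$ is supported on $U_{H,p}H(\Z_p)$ and equals $1$ on $H(\Z_p)$. Its factor is therefore $W_p'(\nu;1)=1$. Now compare with Proposition~\ref{spec}.
\end{proof}

\section{Local results}
\subsection{Local non-vanishing over $S_1$}
\begin{lem}\label{odd}
For every place $v$ and every $\nu\in\C^{n-1}$, there is a right $K_v$-invariant $\Phi_v\in\cC_v$ such that $\Psi_\nu(\Phi_v)\neq0$, and $(\Phi_v,W_{\pi_v})=0$ for every self-dual spherical $\pi_v$ with trivial central character.
\end{lem}
\begin{proof}
Put $Y_\infty=(0,\infty)^{n-1}$ and $Y_p=\{1,p,p^2,\dots\}^{n-1}$. By the Iwasawa decomposition, setting $\phi(y)=\Phi_v(a(y))$ identifies the right $K_v$-invariant part of $\cC_v$ with $C_{\rm c}^\infty(Y_v)$. By \eqref{delta},
$$(\Phi_v,W_{\pi_v})=\int_{Y_v}\phi(y)\overline{W_{\pi_v}(a(y))}\,\d m(y),\qquad\Psi_\nu(\Phi_v)=\int_{Y_v}\phi(y)F(y)\,\d m(y).$$
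Here $F(y)=W'_v(\nu;a(y))|\det a(y)|_v$, and $\d m$ is $\delta_G(a(y))^{-1}$ times a multiplicative Haar measure. This measure is invariant under $y\mapsto y^*$.

We claim that $F(y)\neq F(y^*)$ for some $y\in Y_v$. Suppose not. Since $y_{n-1}$ is the central variable of $H$, the function $F$ is a power of $|y_{n-1}|_v$ times a function of the other variables. The same then holds with $y_1$ in place of $y_{n-1}$. For $v=\infty$ this is impossible: $F$ is non-zero, and it decays rapidly in $y_1$ because $n\geq3$. For $v=p$, it would make
$$\sum_{k\geq0}F(p^k,1,\dots,1)\,T^k=\prod_{j=1}^{n-1}(1-p^{-n/2}X_jT)^{-1}$$
a geometric series; the equality here follows from \eqref{shintani}. This is impossible because $n-1\geq2$ and all $X_j\neq0$. The claim follows.

Choose $\eta\geq0$ in $C_{\rm c}^\infty(Y_v)$, positive at such a point, with $\eta(y^*)=\eta(y)$. Put $\phi(y)=\eta(y)\overline{(F(y)-F(y^*))}$. Then $\phi(y^*)=-\phi(y)$, and
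$$\Psi_\nu(\Phi_v)=\tfrac12\int_{Y_v}\eta(y)\,|F(y)-F(y^*)|^2\,\d m(y)>0.$$
If $\pi_v$ is self-dual, then $W_{\pi_v}(a(y))$ is invariant under $y\mapsto y^*$ by \eqref{dual}. Hence $(\Phi_v,W_{\pi_v})=0$.
\end{proof}

\subsection{Evaluation of local factors}\label{evaluation}
For $f_v$ as in (a), (b), (c), put
$$\Phi_{f_v}(g)=\int_{U_v}\tilde f_v(g^{-1}u)\psi(u)\,\d u.$$
This function lies in $\cC_v$, is right $K(MN)_v$-invariant, and is supported on $Z_vU_v\,{\rm supp}(f_v)^{-1}$.

We use three known results. The first is a formula of Lapid and Mao \cite[Lemma 4.4]{LM}. With our measures it states that
\begin{equation}\label{LM}
\int_{U_p}\langle R(u)W_1,W_2\rangle\psi(u)^{-1}\d u=\Delta_p\,W_1(1)\overline{W_2(1)},\qquad W_1,W_2\in\WW(\tau_p).
\end{equation}
The second is the spherical Whittaker inversion formula (\cite[\S6.3]{SV}, \cite[\S2.14]{BP}; see \cite[\S5]{Wa} for this form over $\R$). For $v\in S_1$,
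\begin{equation}\label{WP}
\Phi_{f_v}(g)=\frac{\Delta_v}{\zeta_v(1)^n}\int\widehat{f_v}(\ii s)\,\overline{J_v(\ii s;1)}\,J_v(\ii s;g)\,\d\mu_v^{\rm Pl}(s).
\end{equation}
The constant in front is the reciprocal of $\int_{U_v}|{\mathsf f}_{\ii s}(w_\ell u)|^2\d u$, evaluated by the Gindikin-Karpelevich formula. The third is a weak form of \cite[Theorem 1]{BHM}: for each $B>0$ there is a $d$ such that
\begin{equation}\label{BHM}
|J_\infty(\ii s;a(y))|\ll_B(1+\|s\|)^d\prod_j(1+y_j)^{-B}
\end{equation}
for $y\in Y_\infty$ and real $s$ with $\sum s_j=0$.

\begin{lem}\label{local}
\begin{itemize}
\item[(1)] $\Phi_{f_v}^\pi=L(1,\pi_v\times\bar\pi_v)\sum_{W\in\cB(\pi_v)}\overline{W(1)}\,R(f_v)W$.
\item[(2)] $\Phi_{f_p}=W_{\tau_p}$ for $p\in S(M)$, and $\prod_{p\notin S}\Phi_{f_p}=\varphi(N)^{-1}\prod_{p\notin S}\Phi_{p,N}$.
\item[(3)] If $v\in S_1$ and $\Re\nu_j>-\frac12$ for all $j$, then $\Psi_\nu(\Phi_{f_v})$ is the $v$-factor of the product in Theorem~\ref{T2}.
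\end{itemize}
\end{lem}
\begin{proof}
(1) For $W_1\in\cB(\pi_v)$, unfolding gives
$$(\Phi_{f_v},W_1)=\int_{G_v}f_v(g^{-1})\overline{W_1(g)}\,\d g=\overline{(R(f_v)^*W_1)(1)}=\sum_{W\in\cB(\pi_v)}\overline{W(1)}\,\langle R(f_v)W,W_1\rangle.$$
Multiply by $W_1$ and sum over $W_1$.

(2) The first assertion is \eqref{LM} with $W_1=R(g)W_{\tau_p}$ and $W_2=W_{\tau_p}$. Let $p\notin S$ and let $p^e$ divide $N$ exactly. Then $Z_p\cap K_1(N\Z_p)$ has volume $\varphi(p^e)^{-1}$, so $\tilde f_p$ is $\varphi(p^e)^{-1}$ times the characteristic function of $Z_pK_1(N\Z_p)$. This group meets $U_p$ in $U(\Z_p)$. Hence $\Phi_{f_p}=\varphi(p^e)^{-1}\Phi_{p,N}$.

(3) Apply $\Psi_{\nu+z}$ to \eqref{WP}, with $\Re z$ large. The two integrations can be interchanged. For $v=p$, this is because $J_p(\ii s;a(y))$ is uniformly bounded and vanishes unless all $|y_j|_p\leq1$. For $v=\infty$, it follows from \eqref{BHM}, the rapid decay of $\widehat{f_\infty}$, and the polynomial growth of $\mu_\infty^{\rm Pl}$. These bounds also show that the resulting integrand decays rapidly in $s$. By \eqref{unram} and
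$$\zeta_v(1)L(1,I_v(\ii s);\Ad)=\zeta_v(1)^n\prod_{i<j}|\zeta_v(1+\ii s_i-\ii s_j)|^2,$$
we obtain the assertion with $\nu+z$ in place of $\nu$.

The left-hand side is entire in $z$. The right-hand side is holomorphic on the half-plane $\Re z>-\frac12-\min_j\Re\nu_j$. Indeed, when $z$ moves in a compact subset of it, $\cL(\nu+z,I_v(\ii s))$ changes by a factor that is at most polynomial in $s$, by Stirling's formula if $v=\infty$. So we may put $z=0$.
\end{proof}

\section{Control of old forms}
\begin{prop}\label{old}
Let $N=p$ be a prime, and let $\pi\in\Pi(Mp)$ be spherical at $p$. If $\Re\nu_j\geq-\frac12$ for all $j$, then
$$|\Psi_\nu^0(\Phi_{p,p}^\pi)|\ll_n p^{-(n-1)/2}.$$
\end{prop}
\begin{proof}
Let $V$ be the space of $K_1(p\Z_p)$-fixed vectors in $\WW(\pi_p)$. It has dimension $n$, because $\pi_p\cong I_p(s)$ and the Borel subgroup of $\GL_n({\mathbb F}_p)$ has $n$ orbits on non-zero row vectors.

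We first show that, for $W\in V$, the function $\Psi^0_\nu(W)$ is a linear combination of the elementary symmetric polynomials $e_0(X),\dots,e_{n-1}(X)$. Following \cite{Re}, put
$$W^{(j)}=\int_{T_j}R(h^{-1})W_{\pi_p}\,\d h,\qquad T_j=H(\Z_p)\diag(p1_j,1_{n-1-j})H(\Z_p)$$
for $0\leq j\leq n-1$. These vectors are fixed by $Z_pH(\Z_p)$. They are also fixed by $\left[\begin{smallmatrix}1_{n-1}&x\\0&1\end{smallmatrix}\right]$ and $\left[\begin{smallmatrix}1_{n-1}&0\\p\,{}^tx&1\end{smallmatrix}\right]$ for $x\in\Z_p^{n-1}$, since $h$ and $ph^{-1}$ are integral for $h\in T_j$. Hence they lie in $V$. The Hecke operator $T_j$ acts on $W'_p(\nu)$ by $p^{j(n-1-j)/2}e_j(X)$. So a change of variable and \eqref{unram} give
$$\Psi_\nu^0(W^{(j)})=p^{j(n-1-j)/2}e_j(X).$$
Thus the $W^{(j)}$ are linearly independent and span $V$, which proves the assertion.

Now let $W\in V$ be a unit vector, and put $c_\lambda=\delta_H(p^\lambda)^{-1/2}W(p^\lambda)$. This vanishes unless $\lambda_1\geq\dots\geq\lambda_{n-1}\geq0$. Since $\zeta_p(n)\sum|c_\lambda|^2=1$, we have $|c_\lambda|\leq1$. In particular $|W(1)|\leq1$. By \eqref{shintani}, for small $X$,
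$$\Psi_\nu^0(W)=\prod_{i=1}^n\prod_{j=1}^{n-1}(1-p^{-1/2-s_i}X_j)\cdot\sum_\lambda c_\lambda\chi_\lambda(X).$$
As $|p^{-1/2-s_i}|\leq1$, the Taylor coefficients of degree at most $n-1$ on the right are $O_n(1)$. We have just seen that all the others vanish. For $|X_j|\leq p^{1/2}$ we conclude that
$$|\Psi_\nu^0(W)|\ll_np^{(n-1)/2}.$$

Finally, $Z(\Z_p)K_1(p\Z_p)$ has index $(p^n-1)/(p-1)$ in $K_p$, so
$$|(\Phi_{p,p},W)|=\frac{p-1}{p^n-1}\,|W(1)|\leq p^{-(n-1)}.$$
Also $L(1,\pi_p\times\bar\pi_p)\ll_n1$ by \eqref{LRS}. Multiply these three bounds and sum over the $n$ elements of $\cB(\pi_p)$.
\end{proof}

\section{Proof of main results}
\subsection{Proof of Theorem~\ref{T2}}
In \S\ref{poincare}, take $\Phi_v=\Phi_{f_v}$ for $v\in S_1$. By Lemma~\ref{local} (1) and (2),
$${\bf I}(\nu;f)=\varphi(N)^{-1}\sum_{\pi\in\Pi(MN)}A_N(\pi).$$
The sum converges absolutely by Proposition~\ref{spec}. For $N>N_0$, it is evaluated by Proposition~\ref{geom} and Lemma~\ref{local} (3). We may take $\Omega_v={\rm supp}(f_v)^{-1}$ for $v\in S$, so $N_0$ depends only on these supports. \qed

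\subsection{Proof of Theorem~\ref{T1}}
For $v\in S_1$, take $\Phi_v$ as in Lemma~\ref{odd}. By Proposition~\ref{geom}, the sum $\sum_{\pi\in\Pi(MN)}A_N(\pi)$ has the same non-zero value for all primes $N>N_0$ outside $S$.

The representations in this sum that are spherical at $N$ form the set $\Pi(M)$. For these, $A_N(\pi)=A_1(\pi)\Psi_\nu^0(\Phi_{N,N}^\pi)$. By Proposition~\ref{old}, their total contribution is
$$\ll_nN^{-(n-1)/2}\sum_{\pi\in\Pi(M)}|A_1(\pi)|.$$
The last sum is independent of $N$, and it is finite by Proposition~\ref{spec}. Hence for every large prime $N$ there is a $\pi\in\Pi(MN)$ that is ramified at $N$ and has $A_N(\pi)\neq0$.

This $\pi$ satisfies (i), and $\pi_N$ has conductor $N$. From $A_N(\pi)\neq0$ we get $\cL(\nu,\pi)\neq0$, which is (iv), and $\Phi_v^\pi\neq0$ for all $v$. For $v\in S_1$, the latter gives (iii) by Lemma~\ref{odd}. For $p\in S(M)$, it shows that the $G_p$-invariant pairing $(\,,\,)$ between $\WW(\tau_p)$ and $\WW(\pi_p)$ is non-zero. Therefore $\pi_p\cong\tau_p$, and (ii) follows. \qed

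\end{document}
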